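\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb, array}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\er{\varepsilon}
\def\ph{\varphi}
\def\oo{\omega}
\def\D{\Delta}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{On singular solutions to the Stokes system\\ with a divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stokes system with a divergence-free drift of critical size
in dimensions $n\ge3$. The De Giorgi--Nash theory, valid for the scalar
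equation with such drifts, is shown to fail for the system, both stationary
and non-stationary. Every power singularity below the energy threshold occurs.
\end{abstract}

\section{Formulation of the results}

Let $n\ge 3$ and $B_R=\{x\in\R^n:|x|<R\}$. Our subject is the system
\begin{equation}\label{st}
-\D u+b\cdot\n u+\n p=0,\qquad \div u=0,
\end{equation}
together with its non-stationary version
\begin{equation}\label{nst}
\dd_t u-\D u+b\cdot\n u+\n p=0,\qquad \div u=0 .
\end{equation}
Everywhere except in \S\ref{plane} the drift satisfies $\div b=0$.
A weak solution to \eqref{st} in $B_R$ is a divergence-free field
$u\in W_2^1(B_R)$ such that
$$
\int_{B_R}\big(\n u:\n\ph+(b\cdot\n u)\cdot\ph\big)\,dx=0
\qquad\forall\,\ph\in C_0^\infty(B_R),\ \div\ph=0 .
$$

If the pressure and the constraint $\div u=0$ are removed, one is left with
the scalar equations
\begin{equation}\label{sc}
-\D u+b\cdot\n u=0,\qquad \dd_tu-\D u+b\cdot\n u=0,
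\end{equation}
which are well understood. Filonov \cite{F} showed that solutions to the first
one are H\"older continuous if $b\in L_n$, and can be discontinuous for a
divergence-free $b\in L_q$ with any $q<n$. For local boundedness see
\cite{FS,AD}. At the critical scaling, the condition $\div b=0$ gives
regularity for drifts of any size.

\begin{theorem}[\cite{SSSZ}; see also \cite{O,FV,NU,QX}]\label{t0}
Let $b\in L_\infty(BMO^{-1})$, $\div b=0$. Then suitable weak solutions to
\eqref{sc} are locally H\"older continuous, and those which are bounded on
$\R^n\times(-\infty,0)$ are constant.
\end{theorem}

This covers $b\in L_\infty(L_n)$, and also all drifts with $|b|\le C|x|^{-1}$.

Much of the interest in \eqref{sc} comes from the Navier--Stokes equations,
that is, from \eqref{nst} with $b=u$. Scalar theory excludes singularities
of Type~I for axially symmetric flows \cite{KNSS}. An analogue of
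Theorem \ref{t0} for \eqref{nst} would exclude singularities with
$|u|\le C(|x|+\sqrt{-t})^{-1}$ without any symmetry.

The results available for the system are much weaker than Theorem \ref{t0}.
Silvestre and Vicol \cite{SV} proved that H\"older continuity persists for
drifts in critical classes with a finite exponent of integrability in time.
For $b\in L_\infty(BMO^{-1})$, Burczak and Seregin \cite{BS} improved the
integrability of $\n u$ by a logarithm. For the stationary system with a large
drift in weak $L_n$, Chernobai and Tsai \cite{CT} obtained $L_q$-estimates of
$\n u$ for $q$ close to $2$. Schonbek and Seregin \cite{SS} studied the decay
of solutions in connection with the Liouville problem.
We know of no earlier singular solution with a critical divergence-free drift.

We prove that Theorem \ref{t0} has no analogue for the system.

\subsection{Stationary case}

\begin{theorem}\label{t1}
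Let $n\ge3$, $0<\al<(n-2)/2$. There exist a divergence-free field
$b\in C^\infty(\R^n\setminus\{0\})$ with
$$
2b(2x)=b(x),\qquad\text{and hence}\qquad |b(x)|\le C|x|^{-1},
$$
and a weak solution $u\in W_2^1(B_1)$ to \eqref{st}, smooth outside the
origin, such that
$$
|u(x)|\le C|x|^{-\al},\qquad u\notin L_{n/\al}(B_r)\quad\forall\, r\in(0,1).
$$
\end{theorem}

The range of $\al$ cannot be extended upwards, since
$W_2^1\subset L_{2n/(n-2)}$. By the Sobolev theorem,
$\n u\notin L_{n/(1+\al)}(B_r)$. Thus for every $q>2$ there is a drift
of this kind and a solution with $\n u\notin L_{q,loc}$.

\subsection{Non-stationary case}

\begin{theorem}\label{t2}
Let $n\ge3$, $0<\al<n/2$. There exists a divergence-free field
$\be\in C_0^\infty(\R^n)$ such that the system \eqref{nst} with
\begin{equation}\label{ssb}
b(x,t)=\frac1{\sqrt{-t}}\,\be\Big(\frac x{\sqrt{-t}}\Big),\qquad t<0,
\end{equation}
has the following properties.

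{\rm 1)} It has a smooth solution in $\R^n\times(-\infty,0)$, with the
pressure $p=(-\D)^{-1}\div\div(u\otimes b)$, for which
$$
|\n^ju(x,t)|\le\frac C{(|x|+\sqrt{-t})^{\al+j}},\quad j=0,1,\qquad
\sup_x|u(x,t)|\ge \frac c{(-t)^{\al/2}},\quad c>0 .
$$

{\rm 2)} Let $u$ be the finite energy solution with a divergence-free datum
$u(\cdot,-1)=u_0\in L_2(\R^n)$. For all $u_0$ outside a closed subspace of
codimension one or two,
$$
\|u(\cdot,t)\|_{L_q(\R^n)}\ge c(u_0)\,(-t)^{\frac12\left(\frac nq-\al\right)},
\qquad -1<t<0,\quad 2\le q\le\infty,
$$
where $c(u_0)>0$. In particular, this holds for some $u_0\in C_0^\infty(\R^n)$.
\end{theorem}

The drift \eqref{ssb} belongs to $L_\infty(L_n)$ and obeys
$|b|\le C(|x|+\sqrt{-t})^{-1}$. The $L_2$-norm of a solution does not
increase, whatever the drift is. By the second statement, for any given $q>2$
the $L_q$-norm can blow up for generic data. The first statement shows that the
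Liouville theorem fails as well. In dimension three the admissible range is
$0<\al<3/2$, and it contains the Navier--Stokes rate $\al=1$.

Both theorems are proved in two steps. In Section 2 we show that certain
explicit fields become approximate solutions for suitably oscillating drifts,
provided only that the balances of momentum and energy permit it. We have no
bound on these drifts. In Sections 3 and 4 we use estimates independent of the
drift to pass to exact self-similar solutions for one fixed drift.
Section 5 contains comments, and a negative answer to the question from
\cite{F} on the continuity of bounded solutions in the plane.

\subsection{Table 1: regularity for critical divergence-free drifts, $n\ge3$}
$$
\begin{array}{|c|c|c|}
\hline
\text{Drift} & \text{Scalar equation} & \text{Stokes system}\\
\hline
\text{stationary,} & u\ \text{is H\"older} & \text{for any } q>2,\\
|b|\le C|x|^{-1} & \text{continuous} & \n u\notin L_q\ \text{is possible}\\
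\hline
b\in L_\infty(L_n), & u\ \text{is H\"older} & \text{for any } q>2,\\
|b|\le C(|x|+\sqrt{-t})^{-1} & \text{continuous} &
u\notin L_\infty(L_q)\ \text{is possible}\\
\hline
\end{array}
$$

\section{Approximate solutions}

We write $(\n u)_{il}=\dd_lu_i$ and $\dd_e=e\cdot\n$, and denote by $E(u)$
the symmetric part of $\n u$. The space of divergence-free fields from
$W_2^1(D)$, with no boundary condition, is denoted by $J(D)$.

In this section $D$ is a ball or a spherical shell centered at the origin.
A field $F\in L_2(D)$ is identified with the functional
$\ph\mapsto\int_DF\cdot\ph\,dx$ on $J(D)$. The gradient of a function from
$C_0^\infty(D)$ gives the zero functional. By the Rellich theorem, weak
convergence in $L_2(D)$ implies norm convergence in $J(D)^*$.
For a matrix function $S\in L_2(D)$ put
$$
\ell_S(\ph)=\int_DS:\n\ph\,dx .
$$

Fix a real divergence-free field $V\in C^\infty(\overline D)$. We call a
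functional $\ell\in J(D)^*$ {\it attainable} if there are divergence-free fields
$\be_j,v_j\in C_0^\infty(D)$ such that
\begin{equation}\label{att}
\|v_j\|_{L_2(D)}\to0,\qquad
\big\|-\D v_j+\be_j\cdot\n(V+v_j)-\ell\,\big\|_{J(D)^*}\to0 .
\end{equation}
The set of attainable functionals is closed in $J(D)^*$.

\subsection{Oscillating shear flows}

\begin{lemma}\label{l1}
Let $a\in L_\infty(D)$, and let $e(x)$, $k(x)$ be measurable orthonormal
vector fields. Put
$$
\xi=\dd_eV-(k\cdot\dd_eV)\,k,\qquad S=a^2\,\xi\otimes e .
$$
Then $\ell_S$ is attainable.
\end{lemma}

\begin{proof}
Suppose first that $e$, $k$ are constant and $a\in C_0^\infty(D)$. Set
$\theta=k\cdot x/\er$, $\psi=\sqrt2\,a\sin\theta$, and
$$
\be=(\dd_k\psi)\,e-(\dd_e\psi)\,k,\qquad
v_i=\er^2\sum_l\dd_l\big(\psi\,(k_i\xi_l-\xi_ik_l)\big).
$$
Both fields are divergence-free and supported in $\operatorname{supp}a$.
Since $\xi\cdot k=0$,
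$$
v=-\sqrt2\,\er\,a\,\xi\cos\theta+\er^2\zeta\sin\theta
$$
with a smooth field $\zeta$ independent of $\er$. Let dots stand for terms
tending to zero weakly in $L_2(D)$ as $\er\to0$. Then
$$
-\D v+\be\cdot\n V=\frac{\sqrt2}\er\,a\cos\theta\,(\dd_eV-\xi)+\dots
=\n\big(\psi\;k\cdot\dd_eV\big)+\dots
$$
As $\dd_e\theta=0$, we also have
\begin{align*}
\be\cdot\n v&=\dd_k\psi\;\dd_ev-\dd_e\psi\;\dd_kv\\
&=-2a\,\dd_e(a\xi)\cos^2\theta-2a\,(\dd_ea)\,\xi\sin^2\theta+O(\er)
=-\dd_e(a^2\xi)+\dots
\end{align*}
The field $-\dd_e(a^2\xi)$ represents $\ell_S$, so \eqref{att} holds.

Constructions with disjoint supports do not interact. Hence the lemma holds if
$a$ is a finite sum of functions from $C_0^\infty(D)$ with disjoint supports,
and $e$, $k$ are constant on each support. An arbitrary triple $(a,e,k)$ is a
bounded a.e.\ limit of such triples, and the corresponding matrices $S$
converge in $L_2(D)$.
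\end{proof}

The pressure has absorbed the component of $\dd_eV$ along $k$. Without it
one would get $\xi=\dd_eV$ for every $k$. The freedom to choose $k$ is what
distinguishes the system from the scalar equation.

\subsection{Symmetric stresses}

Denote by $\Sigma$ the set of symmetric matrix functions $S\in L_2(D)$ such
that at almost every point either $S=0$ or $S:\n V>0$. It is a convex cone.

\begin{lemma}\label{l2}
The functional $\ell_S$ is attainable for every $S\in\Sigma$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $S=\eta\,w\otimes w$, where $0\le\eta\in L_\infty(D)$, the
measurable field $w$ takes finitely many values, and $w\cdot\dd_wV\ge c>0$ on
the set $\{\eta>0\}$. On this set take $e=w/|w|$, and choose a measurable unit
field $k\perp e$ so that $\dd_eV$ lies in the span of $e$ and $k$. Then
$\xi=(e\cdot\dd_eV)e$. Lemma \ref{l1} with $a^2=\eta|w|^2/(e\cdot\dd_eV)$,
and $a=0$ where $\eta=0$, shows that $\ell_S$ is attainable.

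{\it Step 2.} Let $x_0\in D$, $M=E(V)(x_0)$, and let $S_0$ be a constant
symmetric matrix with $S_0:M>0$. Let $\lambda$ be the least eigenvalue of
$S_0$, and $\nu$ a corresponding unit eigenvector. The matrix
$T=S_0-\lambda I$ is non-negative, $T\nu=0$, and $T:M=S_0:M$ because
$\operatorname{tr}M=0$.

There is an orthonormal basis $d_1,\dots,d_{n-1}$ of $\nu^\perp$ in which all
diagonal entries of $T^{1/2}MT^{1/2}$ coincide. (Choose a unit vector on which
the quadratic form equals its mean eigenvalue, and continue in the orthogonal
complement.) The vectors $w_i=\sqrt{n-1}\;T^{1/2}d_i$ satisfy
$$
w_i\perp\nu,\qquad T=\frac1{n-1}\sum_{i=1}^{n-1}w_i\otimes w_i,\qquad
w_i\cdot Mw_i=S_0:M>0 .
$$
Let $Q\subset D$ be a closed cube centered at $x_0$, so small that
$w_i\cdot\dd_{w_i}V>0$ on $Q$ for all $i$. Let $\eta\ge0$ be smooth and
supported in $Q$. Denote by $\chi_i$ the $1$-periodic extension of the
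characteristic function of $[\frac{i-1}{n-1},\frac i{n-1})$, and put
$$
S_\er=\eta\sum_i\chi_i(\nu\cdot x/\er)\,w_i\otimes w_i .
$$
This matrix is of the form considered in Step 1. Using $\div\ph=0$ and
$w_i\perp\nu$, and integrating by parts, we get
$$
\ell_{S_\er}(\ph)-\ell_{\eta S_0}(\ph)=
-\sum_i\int_D\Big(\chi_i(\nu\cdot x/\er)-\frac1{n-1}\Big)
(\dd_{w_i}\eta)\;w_i\cdot\ph\,dx .
$$
The factor at $\ph$ tends to zero weakly in $L_2(D)$, so $\ell_{\eta S_0}$ is
attainable. The same argument applies to a finite sum of such matrices
$\eta S_0$ over disjoint cubes, since the sum of the $S_\er$ is still covered by
Step 1.

{\it Step 3.} Let $S\in\Sigma$ and $\delta>0$. For almost every $x_0$ with
$S(x_0)\ne0$, all sufficiently small cubes $Q$ centered at $x_0$ are admissible
in Step 2 for $S_0=S(x_0)$, and satisfy $\int_Q|S-S_0|^2dx\le\delta|Q|$. By
the Vitali covering theorem, there are finitely many disjoint such cubes with
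$\int_{D\setminus\cup Q}|S|^2dx\le\delta$. Therefore $S$ is an $L_2$-limit of
the sums treated in Step 2.
\end{proof}

\subsection{Fields $V_f$}

We use the notation
$$
r=|x|,\quad \oo=x/r,\quad \mu=x_n/r,\quad \tau=e_n-\mu\oo,\quad
\Pi=I-\oo\otimes\oo,
$$
and $\oo\odot\tau=(\oo\otimes\tau+\tau\otimes\oo)/2$; here $e_n$ is the last
coordinate vector. The group $O(n-1)$ of orthogonal maps $g$ fixing $e_n$ acts
on fields by $\ph\mapsto g^{-1}\ph(g\,\cdot)$. The invariant fields are those of
the form $\ph=X(r,\mu)\,\oo+Y(r,\mu)\,\tau$. From $\n\mu=\tau/r$,
$\n\oo=\Pi/r$, $\n\tau=-(\oo\otimes\tau+\mu\Pi)/r$ we find
\begin{equation}\label{E}
E(\ph)=X_r\,\oo\otimes\oo+\Big(Y_r+\frac{X_\mu-Y}r\Big)\oo\odot\tau
+\frac{Y_\mu}r\,\tau\otimes\tau+\frac{X-\mu Y}r\,\Pi .
\end{equation}
For a function $f(r)$ define
\begin{equation}\label{Vf}
V_f=fe_n+\frac{rf'}{n-1}\,\tau,\qquad\text{that is,}\qquad
(V_f)_i=\frac1{n-1}\sum_l\dd_l\big(f\,(x_l\delta_{in}-x_i\delta_{ln})\big).
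\end{equation}
The second formula gives
\begin{equation}\label{DV}
\div V_f=0,\qquad \D V_f=V_{f''+(n+1)f'/r},
\end{equation}
and \eqref{E} gives
\begin{equation}\label{EV}
E(V_f)=\mu f'\Big(\oo\otimes\oo-\frac\Pi{n-1}\Big)
+\Big(f'+\frac{rf''}{n-1}\Big)\oo\odot\tau .
\end{equation}

\begin{lemma}\label{l3}
Let $n\ge3$ and $V=V_f$. Assume that $f'\ne0$ in $D\setminus\{0\}$, and that
$rf''/f'$ is not constant there. Then every $O(n-1)$-invariant functional
$\ell\in J(D)^*$ with
$$
\ell(e_n)=0,\qquad \ell(V)\ge0
$$
is attainable.
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, it suffices to show that $\ell$ lies in the closure of the
convex cone $\{\ell_S:S\in\Sigma\}$. If it does not, the Hahn--Banach theorem
yields $\ph\in J(D)$ with
$$
\ell(\ph)<0,\qquad \ell_S(\ph)\ge0\quad\forall\,S\in\Sigma .
$$
Since $\ell$ and $\Sigma$ are invariant, we can average over $O(n-1)$ and assume
that $\ph=X\oo+Y\tau$. The functions $X$, $Y$ are locally in $W_2^1$ for $r>0$,
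$|\mu|<1$.

Take for $S$ a constant symmetric matrix $S_0$ with rational entries,
multiplied by the characteristic function of a subset of $\{S_0:E(V)>0\}$.
We see that at almost every point $S_0:E(V)>0$ implies $S_0:E(\ph)\ge0$.
By \eqref{EV}, $E(V)\ne0$ almost everywhere. Hence
\begin{equation}\label{m}
E(\ph)=m\,E(V)\quad\text{a.e., with some function }m\ge0 .
\end{equation}

As $n\ge3$, the four matrices in \eqref{E} are linearly independent for
$|\mu|<1$. Comparing with \eqref{EV} we get $Y_\mu=0$, so $Y=Y(r)$. Choose
$\tilde f\in W_{2,loc}^2$ with $\tilde f+r\tilde f'/(n-1)=Y$. The condition
$\div\ph=0$ reads $rX_r+(n-1)(X-\mu Y)=0$, and therefore
$$
X=\mu\tilde f(r)+r^{1-n}h(\mu)
$$
for some $h\in W_{2,loc}^1(-1,1)$. Eliminating $m$ from the coefficients of
$\oo\otimes\oo$ and $\oo\odot\tau$ in \eqref{m}, we obtain
\begin{equation}\label{h}
\mu h'(\mu)+\Big(n-1+\frac{rf''}{f'}\Big)h(\mu)
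=\frac{r^{n+1}\big(\tilde f'f''-\tilde f''f'\big)}{(n-1)f'}\;\mu
\quad\text{a.e.}
\end{equation}
Subtract the equalities \eqref{h} for two radii with different values of
$rf''/f'$. This gives $h=c\mu$. Adding $cr^{1-n}$ to $\tilde f$ does not change
$Y$, so we may assume $h=0$. Then $\ph=V_{\tilde f}$, and \eqref{h} says that
$\tilde f'/f'$ is a constant $m_0$. Thus $\ph=m_0V+c'e_n$, and $m_0\ge0$ by
\eqref{m}. It follows that $\ell(\ph)=m_0\ell(V)\ge0$, a contradiction.
\end{proof}

\subsection{Compact operators}

The following facts are standard. All the spaces here are separable complex
Hilbert spaces.

\begin{lemma}\label{l4}
{\rm a)} A bounded sequence of operators $M_j$ has a subsequence converging in
the weak operator topology to some $M$. Along it $C_1M_jC_2\to C_1MC_2$ in norm,
for all compact operators $C_1$, $C_2$.

{\rm b)} Let $K_j(z)$, $K(z)$ be holomorphic families of compact operators in a
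connected open subset of $\mathbb C$, and let $K_j\to K$ in norm, locally
uniformly. Assume that $I-K(z)$ is invertible at some point and is not
invertible at $z_0$. Then there are $z_j\to z_0$ such that $I-K_j(z_j)$ has a
non-trivial kernel for all large $j$.
\end{lemma}

\begin{proof}
For a), use a diagonal argument and approximate $C_1$, $C_2$ by operators of
finite rank. In b), the analytic Fredholm theorem shows that $I-K$ is invertible
on every small circle around $z_0$. So the operators $(I-K_j)^{-1}$ are
uniformly bounded on this circle for large $j$. If they existed in the whole
disc for infinitely many $j$, they would be uniformly bounded at $z_0$ by the
maximum principle. Then $I-K(z_0)$ would be invertible.
\end{proof}

From now on the drifts are real, while other fields may be complex.

\section{Proof of Theorem \ref{t1}}

\subsection{Profile $f$}

Fix $\ga_0$ with $\al<\ga_0<(n-2)/2$. Let $L$ be a large number and
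$\delta=L^{-2}$. Choose a smooth function $\sigma$ on $(0,\infty)$ with
$\sigma(2r)=2^{-\ga_0-2}\sigma(r)$, such that on $[3/4,3/2]$
$$
r^{-\ga_0-2}\le\sigma\le L,\qquad
\sigma=L\ \text{ if }|r-1|\le\delta,\qquad
\sigma=r^{-\ga_0-2}\ \text{ if }|r-1|\ge2\delta .
$$
Put
$$
\rho(r)=r^{-n-1}\int_0^rs^{n+1}\sigma(s)\,ds,\qquad
f(r)=\int_r^\infty\rho(s)\,ds,
$$
$$
V=V_f,\qquad D=\{x:1+\delta<|x|<2-2\delta\} .
$$
Then $f'=-\rho<0$, $f''+(n+1)f'/r=-\sigma$, and $V(x/2)=2^{\ga_0}V(x)$.
Moreover,
\begin{equation}\label{unif}
0<c\le\rho\le C\ \text{ on }[1,2],\qquad \int_1^2\sigma^2dr\le C,
\end{equation}
with constants independent of $L$. The function $rf''/f'=r\sigma/\rho-n-1$ is of
order $L$ near $r=1+\delta$ and is bounded at $r=3/2$. So it is not constant in
$D$ if $L$ is large.

By \eqref{Vf} and \eqref{DV},
\begin{equation}\label{F}
F:=-\D V-\n(\sigma x_n)=r\sigma'\Big(\frac\tau{n-1}-\mu\oo\Big)
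\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
This field vanishes outside the shells $2^iD$, $i\in\mathbb Z$. Consider the
invariant functional $\ell(\ph)=-\int_DF\cdot\ph\,dx$. The mean value of $\mu^2$
over the sphere is $1/n$, and $|\tau|^2=\tau\cdot e_n=1-\mu^2$. Therefore
$\ell(e_n)=0$, and
$$
\frac{n(n-1)}{|\dd B_1|}\,\ell(V)=\int_1^2r^{n+1}\rho\,\sigma'\,dr
=\big(2^{n-2-2\ga_0}-1\big)\rho(1)\,L-\int_1^2r^{n+1}\sigma^2\,dr .
$$
In view of \eqref{unif} and $\ga_0<(n-2)/2$, this is positive for large $L$.
We fix such an $L$. Lemma \ref{l3} provides divergence-free
$\be_j,v_j\in C_0^\infty(D)$ with
\begin{equation}\label{R}
R_j:=F-\D v_j+\be_j\cdot\n(V+v_j)\to0\quad\text{in }J(D)^* .
\end{equation}

\subsection{Operator $T_\be$}

With a divergence-free field $\be\in C_0^\infty(D)$ we associate the drift
\begin{equation}\label{dss}
b(x)=\sum_{i\in\mathbb Z}2^i\be(2^ix).
\end{equation}
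It is divergence-free in $\R^n$, satisfies $2b(2x)=b(x)$, and vanishes in fixed
neighborhoods of the spheres $|x|=1$ and $|x|=1/2$. By the Hardy inequality, the
form $\int(b\cdot\n u)\cdot\overline\ph\,dx$ is bounded on
$W_2^1(B_1)\times\mathring W_2^1(B_1)$. Its real part vanishes for $u=\ph$.

Denote by $\mathcal Y^s$ the space of fields from $W_2^s(\dd B_1)$ with zero
flux. Every $g\in\mathcal Y^{1/2}$ has an extension $\tilde g\in J(B_1)$
vanishing in $B_{1-\delta}$, with
$\|\tilde g\|_{W_2^1}\le C\|g\|_{\mathcal Y^{1/2}}$ (see \cite[Chapter III]{G}).
Note that $b\cdot\n\tilde g=0$. By the Lax--Milgram lemma, \eqref{st} has a
unique weak solution $u$ in $B_1$ with the trace $g$, and
$$
\|u\|_{W_2^1(B_1)}\le C\|g\|_{\mathcal Y^{1/2}},
$$
where $C$ {\it does not depend on} $\be$. Define
$$
(T_\be g)(x)=u(x/2),\qquad |x|=1 .
$$
Near the sphere $|x|=1/2$ the field $u$ solves the Stokes system without drift.
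The interior estimates for that system give
\begin{equation}\label{T}
\|T_\be g\|_{\mathcal Y^2}\le C\|g\|_{\mathcal Y^{1/2}},
\end{equation}
again uniformly in $\be$. We regard $T_\be$ as a compact operator in
$\mathcal Y^1$.

If $T_\be g=\lambda g$, then $u(x/2)$ and $\lambda u(x)$ solve the same
Dirichlet problem. Hence
\begin{equation}\label{eig}
u(x/2)=\lambda u(x)\quad\text{in }B_1 .
\end{equation}

\begin{lemma}\label{l5}
The spectral radius of $T_{\be_j}$ exceeds $2^\al$ for some $j$.
\end{lemma}

\begin{proof}
Let $b_j$ be the drift \eqref{dss} built from $\be_j$, and put
$$
V_j(x)=V(x)+\sum_{i\ge1}2^{i\ga_0}v_j(2^ix),\qquad g_0=V|_{\dd B_1}\ne0 .
$$
Since $\ga_0<(n-2)/2$, we have $V_j\in J(B_1)$ and $\sigma x_n\in L_2(B_1)$.
By \eqref{F} and \eqref{R}, the field $-\D V_j+b_j\cdot\n V_j-\n(\sigma x_n)$
equals $2^{i(\ga_0+2)}R_j(2^ix)$ in $2^{-i}D$, and vanishes in the rest of
$B_1\setminus\{0\}$. This identity can be tested with any
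$\ph\in\mathring W_2^1(B_1)$, because $C_0^\infty(B_1\setminus\{0\})$ is dense in
that space. If $\div\ph=0$, scaling and the Hardy inequality give
\begin{multline*}
\Big|\int_{B_1}\big(\n V_j:\n\ph+(b_j\cdot\n V_j)\cdot\ph\big)dx\Big|\\
\le C\|R_j\|_{J(D)^*}\sum_{i\ge1}2^{-i(\frac{n-2}2-\ga_0)}
\Big\||\n\ph|+\frac{|\ph|}{|x|}\Big\|_{L_2(2^{-i}D)}
\le C\|R_j\|_{J(D)^*}\|\n\ph\|_{L_2(B_1)} .
\end{multline*}
Let $u_j$ be the exact solution with the drift $b_j$ and the trace $g_0$. Taking
$\ph=V_j-u_j$ we get $V_j-u_j\to0$ in $W_2^1(B_1)$. Since $V_j=V$ on the sphere
$|x|=1/2$, it follows that $T_{\be_j}g_0\to2^{\ga_0}g_0$ in $\mathcal Y^{1/2}$.

The imbeddings $\mathcal Y^2\subset\mathcal Y^1\subset\mathcal Y^{1/2}$ are
compact. By \eqref{T} and Lemma \ref{l4}\,a), a subsequence of $T_{\be_j}$
converges in the operator norm of $\mathcal Y^1$ to a compact operator $T$, and
$Tg_0=2^{\ga_0}g_0$. Lemma \ref{l4}\,b) with $K_j(z)=zT_{\be_j}$ shows that
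$2^{\ga_0}$ is a limit of eigenvalues of the operators $T_{\be_j}$.
\end{proof}

\subsection{End of the proof}

Fix the field $\be=\be_j$ from Lemma \ref{l5}. The operator $T_{s\be}$ depends
on $s\in[0,1]$ continuously in norm, by the Hardy inequality and the interior
estimates. It is compact, so its spectral radius is also continuous. For $s=0$
the spectral radius is at most $1$; otherwise \eqref{eig} would give a solution
to the Stokes system without drift which is unbounded near the origin.

Consequently, for some $s$ the operator $T_{s\be}$ has an eigenvalue $\lambda$
with $|\lambda|=2^\al$. The corresponding solution $u\not\equiv0$ is smooth in
$B_1\setminus\{0\}$, as the drift is smooth there. By \eqref{eig},
$|u|\le C|x|^{-\al}$, and the integral of $|u|^{n/\al}$ over
$B_{2^{-i}}\setminus B_{2^{-i-1}}$ is positive and independent of $i$. So either
the real or the imaginary part of $u$ has all the required properties. \qed

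\section{Proof of Theorem \ref{t2}}

\subsection{Self-similar variables}

Let $\PP$ be the orthogonal projection in $L_2(\R^n)$ onto the divergence-free
fields, and let
$$
A=-\D+\tfrac12\,y\cdot\n .
$$
The field $u=(-t)^{-\ga/2}U(x/\sqrt{-t})$ solves \eqref{nst}, \eqref{ssb}, with
the pressure indicated in the theorem, if
\begin{equation}\label{U}
(A+\ga/2)\,U+\PP(\be\cdot\n U)=0 .
\end{equation}
For $F\in L_2(\R^n)$ and $\Re\ga>0$ put
$$
(H(s)F)(y)=\big(e^{(1-e^{-s})\D}\,\PP F\big)(e^{-s/2}y),\qquad
G_\ga F=\int_0^\infty e^{-\ga s/2}H(s)F\,ds .
$$
Here $H(s)$ is the Stokes evolution in the self-similar variables. Thus
$H(s)H(s')=H(s+s')$ and $\dd_sH(s)F=-AH(s)F$; for $\ph\in C_0^\infty$ also
$\dd_sH(s)\ph=-H(s)A\ph$. We set
$$
\ga_1=\frac n2+2,\qquad G=G_{\ga_1},
$$
and denote the scalar product in $L_2(\R^n)$ by $(\cdot,\cdot)$.

\begin{lemma}\label{l6}
{\rm a)} For any $m\ge0$ and $R>0$ the operator
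$G_\ga:W_2^m(\R^n)\to W_2^{m+3/2}(B_R)$ is bounded and holomorphic in the
half-plane $\Re\ga>0$. Its norm tends to zero as $|\ga|\to\infty$,
$\Re\ga\ge\al$.

{\rm b)} $\div G_\ga F=0$ and $(A+\ga/2)G_\ga F=\PP F$. Moreover,
$G_\ga(A+\ga/2)\ph=\PP\ph$ for $\ph\in C_0^\infty(\R^n)$.

{\rm c)} $G$ maps $L_2(\R^n)$ into $J(\R^n)$, and
\begin{equation}\label{en}
\|GF\|^2_{W_2^1(\R^n)}=\Re(F,GF),
\end{equation}
\begin{equation}\label{res}
G_\ga=G+\frac{\ga_1-\ga}2\,G_\ga G .
\end{equation}
\end{lemma}

\begin{proof}
The operator $H(s):W_2^m(\R^n)\to W_2^{m+3/2}(B_R)$ is norm continuous in $s>0$,
and its norm does not exceed $C(1+s^{-3/4})$. For $s\le1$ this is the smoothing
property of the heat semigroup. For $s\ge1$ it holds because each derivative of
$H(s)F$ is bounded pointwise by $C\|F\|_{L_2}$. This proves a), the last claim
being the Riemann--Lebesgue lemma. Integration by parts in $s$ gives b).

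Next, $\|H(s)F\|_{W_2^1(\R^n)}\le Ce^{ns/4}(1+s^{-1/2})\|F\|_{L_2}$, so
$U=GF\in J(\R^n)$. Multiply the equation $(A+\ga_1/2)U=\PP F$ by
$\overline U\zeta(y/R)$, where $\zeta$ is a cut-off function, and integrate.
Taking the real part and letting $R\to\infty$ we get \eqref{en}. Finally,
\eqref{res} follows from the semigroup property and the Fubini theorem.
\end{proof}

\subsection{Profile $f$}

Fix $\ga_0$ with $\al<\ga_0<n/2$. Let $D=B_L$ and $V=V_f$, where
$$
f(r)=\exp\Big(-\frac{L^2}{L^2-r^2}\Big)\ \text{ for }r<L,\qquad
f(r)=0\ \text{ for }r\ge L .
$$
By \eqref{Vf}, $V\in C_0^\infty(\R^n)$ and $\int V\,dy=0$. The derivative $f'$
is negative on $(0,L)$ and is not a multiple of a power of $r$. So $f$ satisfies
the hypotheses of Lemma \ref{l3}. For the invariant functional
$\ell(\ph)=-\int_D(A+\ga_0/2)V\cdot\ph\,dy$ we have
$$
\ell(e_n)=0,\qquad
\ell(V)=\Big(\frac n4-\frac{\ga_0}2\Big)\|V\|_{L_2}^2-\|\n V\|_{L_2}^2 .
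$$
Since $V$ is a fixed function of $y/L$, we can fix $L$ so large that
$\ell(V)>0$. Take $\be_j$, $v_j$ from Lemma \ref{l3}, and put $V_j=V+v_j$. As
$v_j\to0$ in $L_2$, integration by parts shows that $y\cdot\n v_j\to0$ in
$J(D)^*$. Therefore
\begin{equation}\label{R2}
R_j:=(A+\ga_0/2)V_j+\be_j\cdot\n V_j\to0\quad\text{in }J(D)^* .
\end{equation}

\subsection{Existence of an eigenvalue}

\begin{lemma}\label{l7}
Let $\be\in C_0^\infty(D)$, $\div\be=0$. For every $\Phi\in J(D)$ the equation
$$
Z=-G\big(\be\cdot\n(Z+\Phi)\big)
$$
has a unique solution $Z=:M_\be\Phi\in J(\R^n)$. The norms of the operators
$M_\be:J(D)\to J(\R^n)$ are bounded uniformly in $\be$.
\end{lemma}

\begin{proof}
If $F$ is supported in $\overline D$, then \eqref{en} gives
$\|GF\|_{W_2^1}\le\|F\|_{J(D)^*}$. So the map $Z\mapsto G(\be\cdot\n Z)$ is
compact in $J(\R^n)$, and it is enough to prove the a priori estimate.

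Extend $\Phi$ to a field $\tilde\Phi\in J(\R^n)$ supported in $B_{2L}$, with
$\|\tilde\Phi\|_{W_2^1}\le C\|\Phi\|_{W_2^1(D)}$. Put $F=-\be\cdot\n(Z+\Phi)$.
Then $\Re(F,Z+\tilde\Phi)=0$, because $\div\be=0$. By Lemma \ref{l6},
$$
\|Z\|^2_{W_2^1}=\Re(F,Z)=-\Re(\PP F,\tilde\Phi)
=-\Re\big((A+\ga_1/2)Z,\tilde\Phi\big)
\le C\|Z\|_{W_2^1}\|\tilde\Phi\|_{W_2^1},
$$
where $C$ depends only on $n$ and $L$.
\end{proof}

\begin{lemma}\label{l8}
There exist a divergence-free $\be\in C_0^\infty(D)$, a number $\ga$ with
$\Re\ga=\al$, and a non-zero $F\in L_2(D)$ such that
\begin{equation}\label{BS}
F=-\be\cdot\n G_\ga F .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l7}, after passing to a subsequence, $M_{\be_j}\to M$ in the weak
operator topology. In the space $\mathcal X=J(D)\cap W_2^2(D)$ consider the
operators
$$
K_j(\ga)\Phi=\frac{\ga_1-\ga}2\,\big(G_\ga M_{\be_j}\Phi\big)\big|_D,
\qquad\Re\ga>0,
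$$
and define $K(\ga)$ in the same way using $M$. The imbedding
$\mathcal X\subset J(D)$ and the operator $G_\ga:J(\R^n)\to\mathcal X$ are
compact. By Lemma \ref{l4}\,a), $K_j(\ga)\to K(\ga)$ in norm. The families are
holomorphic and locally uniformly bounded, so the convergence is locally uniform
in $\ga$. Note also that $K(\ga_1)=0$.

We claim that $I-K(\ga_0)$ has a non-trivial kernel. Put
$\kappa=(\ga_1-\ga_0)/2$ and $\Phi_0=\kappa GV$. Its restriction to $D$ belongs
to $\mathcal X$. It is not zero, since $(V,\Phi_0)>0$ by \eqref{en}. Let
$Z_j=M_{\be_j}\Phi_0$. By \eqref{R2} and Lemma \ref{l6}\,b),
$$
V_j=G(R_j+\kappa V_j-\be_j\cdot\n V_j),\qquad
Z_j+\Phi_0=G\big(\kappa V-\be_j\cdot\n(Z_j+\Phi_0)\big).
$$
Apply \eqref{en} to the difference. The term with $\be_j$ drops out, and we get
$$
\|V_j-Z_j-\Phi_0\|_{W_2^1(\R^n)}\le\|R_j+\kappa v_j\|_{J(D)^*}\to0 .
$$
Hence $M\Phi_0=V-\Phi_0$. Now \eqref{res} proves the claim:
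$$
K(\ga_0)\Phi_0=\kappa\,G_{\ga_0}(V-\kappa GV)=\kappa GV=\Phi_0\quad\text{in }D .
$$

By Lemma \ref{l4}\,b), there are an index $j$, a number $\ga$ with $\Re\ga>\al$,
and $\Phi\ne0$ such that $\Phi=K_j(\ga)\Phi$. Put $\be=\be_j$, $Z=M_\be\Phi$ and
$F=-\be\cdot\n(Z+\Phi)$. Then $Z=GF$, and \eqref{res} gives $G_\ga F=Z+\Phi$ in
$D$. Thus \eqref{BS} holds. Here $F\ne0$, since otherwise $Z=0$ and $\Phi=0$.

It remains to move $\ga$ to the line $\Re\ga=\al$. The operator
$N(\ga)=-\be\cdot\n G_\ga$ is compact in $L_2(D)$ and holomorphic in $\ga$. Its
norm tends to zero as $|\ga|\to\infty$, $\Re\ga\ge\al$. Hence there is a least
$s\in(0,1]$ for which $I-sN(\ga)$ is not invertible at some point $\ga$ with
$\Re\ga\ge\al$. If this point had $\Re\ga>\al$, Lemma \ref{l4}\,b) applied to
$s_jN(\ga)$, $s_j\uparrow s$, would contradict the minimality of $s$. So
$\Re\ga=\al$, and we replace $\be$ with $s\be$.
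\end{proof}

\subsection{Proof of statement 1)}

Take $\be$, $\ga$, $F$ from Lemma \ref{l8}, and put $U=G_\ga F$. Then $U\ne0$,
and $U$ solves \eqref{U}. By Lemma \ref{l6}\,a), each use of \eqref{BS} improves
the smoothness of $F$ by half a derivative. So $F\in C_0^\infty(D)$ and $U$ is
smooth.

Since $F=-\div(U\otimes\be)$, we have $|\n^j\PP F(y)|\le C(1+|y|)^{-n-1-j}$ for
$j=0,1$. The same bounds hold for $e^{t\D}\PP F$, uniformly in $0<t\le1$.
Therefore
$$
|\n^jU(y)|\le C\int_0^\infty
\frac{e^{-(\al+j)s/2}\,ds}{(1+e^{-s/2}|y|)^{n+1+j}}
\le\frac C{(1+|y|)^{\al+j}} .
$$
This gives the upper bounds for the real solution
$$
u(x,t)=\Re\big((-t)^{-\ga/2}\,U(x/\sqrt{-t})\big).
$$
If $\ga$ is real, we can choose $F$ real, and the lower bound is evident. If
$\ga$ is not real, then $U$ is not a constant multiple of a real field, as the
imaginary part of \eqref{U} shows. So $\sup_y|\Re(e^{i\theta}U(y))|$ is a
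positive continuous periodic function of $\theta$. The lower bound follows
again. \qed

\subsection{Proof of statement 2)}\label{dual}

We construct a solution to the dual system. By the Fredholm alternative, the
equation transposed to \eqref{BS} has a non-zero solution $W_0\in L_2(D)$:
\begin{equation}\label{tr}
\int_DW_0\cdot\ph\,dy=-\int_D\Psi:\n G_\ga\ph\,dy\quad\forall\,\ph\in L_2(D),
\qquad\Psi:=W_0\otimes\be .
\end{equation}
Put $\Psi_s(y)=e^{(n-1)s/2}\Psi(e^{s/2}y)$ and
$$
W=\int_0^\infty e^{-\ga s/2}\,e^{(1-e^{-s})\D}\,\PP\div\Psi_s\,ds .
$$
We have $\|\Psi_s\|_{L_1}\le\|\Psi\|_{L_1}$, and the kernel of $e^{t\D}\PP\div$
is bounded by $C(|x|+\sqrt t)^{-n-1}$. So $W\in L_1(\R^n)$. If $\Psi\in W_2^m$,
then the norm of the integrand in $W_2^{m+1/2}(\R^n)$ is at most
$Ce^{-\al s/2}(1+s^{-3/4})$, and $W\in W_2^{m+1/2}(\R^n)$. A change of variables
gives
\begin{equation}\label{tr2}
\int_{\R^n}W\cdot\ph\,dy=-\int_D\Psi:\n G_\ga\ph\,dy
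\qquad\forall\,\ph\in L_2(\R^n).
\end{equation}
Comparison with \eqref{tr} shows that $W=W_0$ in $D$. Thus $W\ne0$ and
$\Psi=W\otimes\be$. By iteration, $W\in W_2^m(\R^n)$ for all $m$. Clearly,
$\div W=0$.

Substitute $(A+\ga/2)\ph$, $\ph\in C_0^\infty$, into \eqref{tr2}. By
Lemma \ref{l6}\,b),
$$
-\D W-\frac12\,y\cdot\n W+\frac{\ga-n}2\,W=\PP(\be\cdot\n W).
$$
This means that the field $z(x,t)=(-t)^{(\ga-n)/2}\,W(x/\sqrt{-t})$ satisfies
\begin{equation}\label{z}
\dd_tz+\D z+\PP(b\cdot\n z)=0,\qquad t<0 .
\end{equation}
In particular, $z$ is continuous in $t$ with values in $W_2^2$, and continuously
differentiable with values in $L_2$.

The drift is bounded on each interval $[-1,t]$, $t<0$. So the Cauchy problem has
a unique finite energy solution $u$, and $z$ is an admissible test function for
it. By \eqref{z}, the integral $\int u\cdot z\,dx$ does not depend on $t$. For
$2\le q\le\infty$ the H\"older inequality yields
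$$
\Big|\int_{\R^n}u_0\cdot W\,dx\Big|\le
\|u(\cdot,t)\|_{L_q}\,(-t)^{\frac12\left(\al-\frac nq\right)}\,\|W\|_{L_{q'}} .
$$
The real divergence-free fields $u_0$ for which the left-hand side vanishes form
a closed subspace of codimension one or two. \qed

\section{Comments and remarks}

\subsection{Navier--Stokes equations}

Our examples are not solutions to the Navier--Stokes equations, since $b\ne u$.
They restrict the possible proofs of regularity. For $n=3$, $\al=1$ both $u$ and
$b$ obey the bound $C(|x|+\sqrt{-t})^{-1}$, the local energy identity holds for
$t<0$, and the origin is singular. Hence singularities with this bound cannot be
ruled out by an argument which uses only the size and the incompressibility of
the transporting field. Likewise, the $L_\infty(L_3)$ criterion of Escauriaza,
Seregin and \v Sver\'ak \cite{ESS} has no counterpart for the linear system.

\subsection{Uniqueness and decay}

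Let $z$ be the field from \S\ref{dual}. For $t>0$ the field $z(x,-t)$ solves
\eqref{nst} with the drift $-b(x,-t)\in L_\infty(L_n)$, and
$$
\|z(\cdot,-t)\|_{L_q}=\|W\|_{L_q}\;t^{\frac12\left(\al-n+\frac nq\right)},
\qquad1\le q\le2 .
$$
Let $\al$ be close to $n/2$. Sending $t\to0$ we see that, for any given $q<2$,
uniqueness for the Cauchy problem can fail in $C([0,1];L_q)$. Sending
$t\to\infty$ we see that the $L_2$-norm of a solution with integrable data can
decay more slowly than any prescribed power of $t$. Thus no algebraic decay rate
holds for all drifts with $|b|\le C(|x|+\sqrt t)^{-1}$ and arbitrary $C$;
compare \cite{SS}.

\subsection{On the method}

Singular solutions to linear systems with measurable leading coefficients go
back to De Giorgi \cite{DG}; for parabolic systems see Mooney \cite{M}. The idea
of choosing the solution first and the coefficients afterwards comes from these
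examples. In our problem the leading part is the Laplacian, and the components
of $u$ are coupled only through the pressure.

Lemma \ref{l1} is a version of the classical computation of the effective
diffusivity of a shear flow, see \cite{FP}, and \cite{DF} for eddy viscosity.
Layering is a standard tool in the theory of composites, see \cite{MC}. The
matrix decomposition in Lemma \ref{l2} is known in optimization \cite{SZ}. That
the pressure can concentrate energy was exploited by Scheffer \cite{Sch} for the
Navier--Stokes inequality, where an external force is allowed.

\subsection{Scalar equation in the plane}\label{plane}

It is asked in \cite{F} whether a bounded $W_2^1$-solution to
$-\D u+b\cdot\n u=0$ must be continuous if $n=2$ and $b\in L_2$, with no
condition on $\div b$. The answer is negative. To see this, we superpose
modified copies of Example 2 from \cite{F}.

{\bf Example.} For $k\ge2$ put $x^k=(2^{-k},0)$, $T_k=4^k$,
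$s_k(x)=-\ln|x-x^k|$, and define in $B_{1/2}$
$$
u_k=\begin{cases}s_k/T_k,&s_k\le T_k,\\ 2-T_k/s_k,&s_k>T_k,\end{cases}
\qquad u=\sum_{k\ge2}u_k .
$$
Then $0<u_k<2$ a.e., and $\|u_k\|^2_{W_2^1}+\|\D u_k\|_{L_1}\le C/T_k$. So
$u\in W_2^1(B_{1/2})$, and $\D u\in L_1$ vanishes outside the discs
$D_k=\{s_k>T_k\}$.

The larger discs $\{|x-x^k|<2^{-k-2}\}$ are disjoint. Outside the $k$-th of them
$u_k\le(k+2)4^{-k}$ and $|\n u_k|\le2^{2-k}$. The sums of these bounds over $k$
are $13/36$ and $2$. Hence $0<u<3$. Moreover, $u<1/2$ for $x_1<0$, while $u>1$
in every $D_k$. Thus $u$ has no representative continuous at the origin.

In $D_k$ we have $|\n u_k|\ge e^{T_k}/T_k\ge4$, and so $|\n u|\ge|\n u_k|/2$.
Put $b=\D u\,\n u/|\n u|^2$ in the discs $D_k$, and $b=0$ elsewhere. Then
$\D u=b\cdot\n u$, and
$$
|b|\le\frac4{s_k\,|x-x^k|}\ \text{ in }D_k,\qquad
\int_{B_{1/2}}|b|^2dx\le\sum_k\frac{32\pi}{T_k}<\infty .
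$$

\subsection{Open questions}

\begin{itemize}
\item Does Theorem \ref{t2} hold for $n=2$? Lemmas \ref{l1} and \ref{l2} remain
valid in the plane, but the proof of Lemma \ref{l3} does not.
\item Our drifts are large, and the proof gives no bound for them. How large
must $\|\be\|_{L_n}$ be to produce a given rate $\al$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AD}
D.~Albritton, H.~Dong, {\it Regularity properties of passive scalars with rough
divergence-free drifts}, arXiv:2107.12511.

\bibitem{BS}
J.~Burczak, G.~Seregin, {\it $L\log L$-integrability of the velocity gradient
for Stokes system with drifts in $L_\infty(BMO^{-1})$},
Zap. Nauchn. Sem. POMI 459 (2017).

\bibitem{CT}
M.~Chernobai, T.-P.~Tsai, {\it Existence and regularity for perturbed Stokes
system with critical drift}, arXiv preprint, 2024.

\bibitem{DG}
E.~De Giorgi, {\it Un esempio di estremali discontinue per un problema
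variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) 1 (1968), 135--137.

\bibitem{DF}
B.~Dubrulle, U.~Frisch, {\it Eddy viscosity of parity-invariant flow},
Phys. Rev. A 43 (1991), 5355--5364.

\bibitem{ESS}
L.~Escauriaza, G.~Seregin, V.~\v Sver\'ak, {\it $L_{3,\infty}$-solutions of the
Navier--Stokes equations and backward uniqueness},
Russian Math. Surveys 58 (2003), 211--250.

\bibitem{FP}
A.~Fannjiang, G.~Papanicolaou, {\it Convection enhanced diffusion for periodic
flows}, SIAM J. Appl. Math. 54 (1994), 333--408.

\bibitem{F}
N.~Filonov, {\it On the regularity of solutions to the equation
$-\D u+b\cdot\n u=0$}, arXiv:1209.1243.

\bibitem{FS}
N.~Filonov, T.~Shilkin, {\it On some properties of weak solutions to elliptic
equations with divergence-free drifts}, arXiv:1707.03197.

\bibitem{FV}
S.~Friedlander, V.~Vicol, {\it Global well-posedness for an advection-diffusion
equation arising in magneto-geostrophic dynamics},
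Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 283--301.

\bibitem{G}
G.~P.~Galdi, {\it An Introduction to the Mathematical Theory of the
Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{KNSS}
G.~Koch, N.~Nadirashvili, G.~Seregin, V.~\v Sver\'ak, {\it Liouville theorems
for the Navier--Stokes equations and applications},
Acta Math. 203 (2009), 83--105.

\bibitem{MC}
G.~W.~Milton, A.~V.~Cherkaev, {\it Which elasticity tensors are realizable?},
J. Eng. Mater. Technol. 117 (1995), 483--493.

\bibitem{M}
C.~Mooney, {\it Finite time blowup for parabolic systems in two dimensions},
Arch. Ration. Mech. Anal. 223 (2017), 1039--1055.

\bibitem{NU}
A.~I.~Nazarov, N.~N.~Ural'tseva, {\it The Harnack inequality and related
properties for solutions to elliptic and parabolic equations with
divergence-free lower-order coefficients},
St.~Petersburg Math. J. 23 (2012), 93--115.

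\bibitem{O}
H.~Osada, {\it Diffusion processes with generators of generalized divergence
form}, J. Math. Kyoto Univ. 27 (1987), 597--619.

\bibitem{QX}
Z.~Qian, G.~Xi, {\it Parabolic equations with singular divergence-free drift
vector fields}, arXiv:1612.07727.

\bibitem{Sch}
V.~Scheffer, {\it A solution to the Navier--Stokes inequality with an internal
singularity}, Comm. Math. Phys. 101 (1985), 47--85.

\bibitem{SS}
M.~Schonbek, G.~Seregin, {\it Time decay for solutions to the Stokes equations
with drift}, Commun. Contemp. Math. 20 (2018).

\bibitem{SSSZ}
G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s,
{\it On divergence-free drifts}, J. Differential Equations 252 (2012), 505--540.

\bibitem{SV}
L.~Silvestre, V.~Vicol, {\it H\"older continuity for a drift-diffusion equation
with pressure}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012),
637--652.

\bibitem{SZ}
J.~F.~Sturm, S.~Zhang, {\it On cones of nonnegative quadratic functions},
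Math. Oper. Res. 28 (2003), 246--267.

\end{thebibliography}
\end{document}
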